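\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathcal Z}
\newcommand{\W}{\mathcal W}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Triple junctions and Aharonov--Bohm poles\\ of minimal partitions with many cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spectral minimal $k$-partition of a planar domain is the nodal partition of an eigenfunction of an Aharonov--Bohm operator, with poles at its junctions of odd degree. We prove that, in every smooth simply connected domain, all but $o(k)$ junctions are triple points and the number of poles is $2k-2h_k+o(k)$, where $h_k$ counts the holes of the cells. This gives the conjectured asymptotics $2k$ whenever the cells are simply connected. We also prove that regular hexagons asymptotically minimize the sum of the $m$ largest first eigenvalues, for $m$ up to a fixed positive fraction of $k$.
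\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded, simply connected domain with smooth boundary. To a finite set $X\subset\Omega$ we attach the Aharonov--Bohm potential with circulation $1/2$ around each point of $X$,
\[
A_X(x)=\frac12\sum_{p\in X}\frac{(-(x_2-p_2),\,x_1-p_1)}{|x-p|^2},
\]
and the eigenvalue problem
\begin{equation}\label{eq:AB}
\begin{cases}
(i\nabla+A_X)^2\varphi=\lambda\varphi,&\text{in }\Omega,\\
\varphi=0,&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Away from $X$ the potential is locally a gradient. Once the corresponding phase is removed, each eigenspace is spanned by real solutions of $-\Delta u=\lambda u$ which are defined up to sign and change sign around each pole. Such a solution vanishes at a pole to order $\nu/2$, where $\nu$ is the odd number of nodal lines ending there. This number governs the effect of moving the pole. For one pole and a simple eigenvalue, Abatangelo and Felli \cite{AF1,AF2} showed that a displacement of size $\eps$ changes the eigenvalue by $O(\eps^\nu)$, and the eigenfunction by a quantity of exact order $\eps^{\nu/2}$ in the energy norm.

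The main motivation for these questions comes from minimal partitions. Let $\lambda(V)$ be the first Dirichlet eigenvalue of an open set $V$. A $k$-partition of $\Omega$ is a family of disjoint, nonempty, connected open subsets $D_1,\dots,D_k$, called cells. It is \emph{minimal} if it attains
\[
\mathfrak L_k=\inf\ \max_{1\le i\le k}\lambda(D_i).
\]
By Helffer, Hoffmann-Ostenhof and Terracini \cite{HHT}, minimal partitions exist and have a regular representative, which we always choose. The set $\mathcal G=\bigcup_i\partial D_i$ is then a finite graph with smooth edges, containing $\partial\Omega$. Its \emph{singular points} are the points $x$ of degree $\nu(x)\ge3$. Helffer and Hoffmann-Ostenhof \cite{HHO13} proved that the partition is the nodal partition of a $k$-th eigenfunction of \eqref{eq:AB}, with $X$ the set of interior singular points of odd degree.

It is therefore natural to ask how many poles a minimal partition needs, and which values of $\nu$ occur. Let $N_k=\#X$. Let $h_k$ be the number of components of $\mathcal G$ which do not meet $\partial\Omega$, that is, the total number of holes of the cells. Euler's formula reads
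\begin{equation}\label{eq:euler}
\sum_{x\text{ singular}}(\nu(x)-2)=2(k-h_k-1),
\end{equation}
so that $N_k\le2k$. It has been conjectured that $N_k/k\to2$, as for a honeycomb; see \cite{HHO15,BNH,He}. Helffer \cite{He} proved that $\liminf N_k/k\ge c_0$ for an explicit but small constant $c_0>0$.

The asymptotics of the energy was found very recently by Zhang \cite{Zh}:
\begin{equation}\label{eq:zhang}
|\Omega|\,\mathfrak L_k/k\to\Gamma,
\end{equation}
where $\Gamma\approx18.59$ is the first eigenvalue of the regular hexagon of unit area. The limit \eqref{eq:zhang} does not by itself constrain the junctions. Indeed, a thin tentacle added to a cell can merge two triple points into a crossing at an arbitrarily small cost in energy. Our main result describes the junctions of the minimizers.

\begin{theorem}\label{t:main}
For every $k$, choose a minimal $k$-partition of $\Omega$. As $k\to\infty$:
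\begin{enumerate}[\rm(i)]
\item all but $o(k)$ cells have closure contained in $\Omega$ and have only singular points of degree three on their boundary;
\item for every $\delta>0$ there is $R$ such that, for large $k$, all but $\delta k$ cells have diameter at most $R/\sqrt k$;
\item the singular points other than interior triple points contribute $o(k)$ to the sum in \eqref{eq:euler}. Consequently
\[
N_k=2k-2h_k+o(k),
\]
and the Aharonov--Bohm eigenfunction vanishes to order exactly $3/2$ at all but $o(k)$ poles.
\end{enumerate}
\end{theorem}

\begin{corollary}
We have $N_k/k\to2$ if and only if $h_k/k\to0$. In particular $N_k/k\to2$ along every sequence of minimal partitions with simply connected cells.
\end{corollary}

The conjecture of Caffarelli and Lin \cite{CL} is the analogue of \eqref{eq:zhang} for the mean of all the eigenvalues. For convex cells it follows from Li's polygonal Faber--Krahn inequality \cite{Li} and the criterion of \cite{BFVV}. For arbitrary cells it is open; the rate of convergence to the unknown limit is studied by Cen \cite{Cen}. Our method extends \eqref{eq:zhang} from the largest eigenvalue to the mean of a positive proportion of them. Let $\mathfrak L_k^{(m)}$ be the infimum, over all $k$-partitions, of the mean of the $m$ largest numbers among $\lambda(D_1),\dots,\lambda(D_k)$.

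\begin{theorem}\label{t:sum}
There are a universal constant $\alpha_0>0$ and a constant $C=C(\Omega)$ such that
\[
\big|\,|\Omega|\,\mathfrak L_k^{(m)}-\Gamma k\,\big|\le C\sqrt k\qquad\text{whenever }1\le m\le\alpha_0k.
\]
\end{theorem}

These results fall short of the two conjectures in the following respects. We do not prove that $h_k=o(k)$. This is a question of nodal line type: for $k=2$, the assertion $h_2=0$ is Payne's conjecture for simply connected domains. We do not prove that the cells become hexagons, and we do not reach $m=k$ in Theorem \ref{t:sum}. Both theorems use the single-cell inequality of the preprint \cite{Zh}, whose proof is computer-assisted.

The key new estimate says that an empty disc of radius $r$ costs an amount of order $r^3$ in Zhang's inequality. Near a junction of degree $\nu$, such a disc can be emptied at a cost of order $r^\nu$, so degree three is the borderline case. The idea that gaps between cells are costly goes back to Bourgain \cite{Bo} and Steinerberger \cite{St}. To compare the cells around a junction we also need to control their relative amplitudes. We obtain this control from a differential inequality of Dong \cite{Do}.

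Section \ref{s:prel} collects the known results that we use. In Section \ref{s:stab} we prove two stability estimates for the honeycomb inequality and deduce Theorem \ref{t:sum}. In Section \ref{s:struct} we estimate the tails of the cells and the local growth of the eigenfunction, and then prove Theorem \ref{t:main}.

\section{Preliminaries and known results}\label{s:prel}

We write $B_r(x)$ for the open disc of centre $x$ and radius $r$. The letters $c,C$ denote positive constants which depend at most on $\Omega$, unless otherwise stated. Placing regular hexagons in $\Omega$ gives
\begin{equation}\label{eq:upper}
|\Omega|\,\mathfrak L_k\le\Gamma k+C\sqrt k,
\end{equation}
while $\mathfrak L_k\ge ck$ by the Faber--Krahn inequality.

We recall the construction of \cite[Section 1]{Zh}. For $0<q<1$, $\sigma>0$, a convex body $K$ and a convex polygon $P$ with $n(P)$ sides, let
\[
\Phi_\sigma(q,K,P)=|K\cap P|-q|P|-\sigma\,(n(P)-6),\qquad M_\sigma(q,K)=\sup_P\Phi_\sigma(q,K,P).
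\]
Every convex body contains a triangle with at least a quarter of its area. Hence
\begin{equation}\label{eq:M}
\tfrac14(1-q)|K|+3\sigma\le M_\sigma(q,K)\le(1-q)|K|+3\sigma.
\end{equation}
For a bounded open set $V$, let
\[
F_\sigma(q,V)=\sup\sum_j\big[\,|U_j|-M_\sigma(q,K_j)\,\big]_+,\qquad K_j=\operatorname{conv}\overline{U_j},
\]
where the supremum is over finite families of disjoint, nonempty, connected open sets $U_j\subset V$. This quantity is continuous in $(q,\sigma)$, increasing in $V$ and superadditive on disjoint sets. Moreover
\begin{equation}\label{eq:scale}
F_\sigma(q,tV)=t^2F_{\sigma/t^2}(q,V).
\end{equation}
Finally, set
\[
\tau(q)=\pi q(1-q)\big(0.2545-0.0695(1-q)^2\big),\qquad
\Z(V)=\int_0^1\W(q)\,F_{\tau(q)}(q,V)\,dq.
\]
(Our $\Z$ is $\pi$ times that of \cite{Zh}.) Here $\W=-p'$, where $p$ is the squared normal derivative of the ground state of a regular hexagon along a half-side. It is parametrized from the midpoint $q=0$ to the vertex $q=1$ and normalized by $\int_0^1p=1$. By \cite[(1.7) and Section 2.1]{Zh}, $\int_0^1q\W=1$ and $\W>0$ on $(0,1)$. The expansion of the ground state at a vertex, given there, shows that $\W$ is continuous on $[0,1]$ with $\W(1)>0$. We put
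\[
w_0=\min_{[31/32,\,1]}\W>0.
\]

\begin{theorem}[\cite{Zh}, Proposition A and Lemma 1]\label{t:Z}
If $D$ is a smooth, bounded, connected domain with $\lambda(D)=1$, then $\Z(D)\ge\Gamma$. Every open set $V$ with $\lambda(V)<\Lambda$ contains a smooth, bounded, connected domain with first eigenvalue $\Lambda$.
\end{theorem}

The next statement is the first step in the proof of \cite[Lemma 2]{Zh}. It rests on work of Heppes \cite{Hep}.

\begin{lemma}[\cite{Zh}, Section 1.4]\label{l:sep}
Let $U_1,\dots,U_l$ be disjoint, nonempty, connected open subsets of a square $S$, and let $\eps>0$. After relabelling, there are $l'\le l$, convex bodies $H_j\subset\operatorname{conv}\overline{U_j}$ and convex polygons $P_j$, for $j\le l'$, such that $H_j\subset P_j\subset\overline S$, the $P_j$ have disjoint interiors, and
\[
\Big|\bigcup_{j\le l}U_j\setminus\bigcup_{j\le l'}H_j\Big|<\eps,\qquad\sum_{j\le l'}n(P_j)\le6l'.
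\]
\end{lemma}

We also use two classical facts. By Lieb \cite{Lieb}, for every bounded open set $D$ and every $R>0$ there is $y$ such that
\begin{equation}\label{eq:lieb}
\lambda(D\cap B_R(y))\le\lambda(D)+\lambda(B_1)R^{-2}.
\end{equation}
By Gr\"unbaum \cite{Gr}, a half-plane containing the centroid of a planar convex body contains at least $4/9$ of its area.

\section{Stability of the honeycomb inequality}\label{s:stab}

\subsection{Cells with a larger eigenvalue}

Since the charge $\sigma$ scales like an area, Theorem \ref{t:Z} is not invariant under dilations. The following lemma controls the loss.

\begin{lemma}\label{l:beta}
There is a universal $\beta\ge2$ such that, for every nonempty bounded open set $V$,
\[
\Z(V)\ge\Gamma\max\{1,\lambda(V)\}^{-\beta}.
\]
\end{lemma}

\begin{proof}
Fix a bounded open set $D$. For $\kappa\ge1$ write
\[
F^\kappa(q)=F_{\kappa\tau(q)}(q,D),\qquad f(\kappa)=\int_0^1\W F^\kappa\,dq.
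\]
Let $0<q<1$ and $0<z\le q(1-q)/8$. Then $\tau(1-z)\le\tau(q)/2$, and \eqref{eq:M} gives
\[
M_{\kappa\tau(1-z)}(1-z,K)\le\tfrac12M_{\kappa\tau(q)}(q,K)\qquad\text{for every }K.
\]
Consider a family $U_j\subset D$ all of whose terms in the definition of $F^\kappa(q)$ are positive. Using the same family at $1-z$, we obtain
\[
\sum_j|U_j|\le2F^\kappa(1-z).
\]
By \eqref{eq:M} we also have $3\kappa\tau(q)\le|U_j|$. Since $n(P)\ge3$, replacing $\kappa$ by $\kappa'>\kappa$ lowers the $j$-th term by at most $3(\kappa'-\kappa)\tau(q)\le(\kappa'/\kappa-1)|U_j|$. Taking the supremum over the families,
\[
F^{\kappa'}(q)\ge F^\kappa(q)-2(\kappa'/\kappa-1)F^\kappa(1-z).
\]

We average over $z\in[q(1-q)/16,\,q(1-q)/8]$, multiply by $\W(q)$ and integrate. Only values $z\le1/32$ occur. For fixed $z$, the relevant $q$ form a set of measure at most $64z$, on which $16/(q(1-q))\le2/z$. Therefore
\[
f(\kappa')\ge\big(1-A(\kappa'/\kappa-1)\big)f(\kappa),\qquad A=256\,\|\W\|_\infty/w_0.
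\]
Iterating along geometric progressions with ratio tending to one, we get $f(\kappa)\ge\kappa^{-A}f(1)$.

Now let $\Lambda>\max\{1,\lambda(V)\}$. By Theorem \ref{t:Z}, $V$ contains a set $\Lambda^{-1/2}D$ with $\Z(D)\ge\Gamma$. By \eqref{eq:scale},
\[
\Z(V)\ge\Lambda^{-1}f(\Lambda)\ge\Lambda^{-A-1}\Gamma.
\]
We take $\beta=A+1$ and let $\Lambda$ decrease.
\end{proof}

\subsection{The cost of empty discs}

\begin{proposition}\label{p:void}
Let $V_1,\dots,V_n$ be disjoint open subsets of a square $S$. Then $\sum_i\Z(V_i)\le|S|$. Suppose in addition that $0<r\le1\le R$ and $\diam V_i\le R$ for all $i$. Suppose also that $S\setminus\bigcup_iV_i$ contains $m$ discs of radius $r$ whose centres are at mutual distance at least $12R$. Then
\[
\sum_i\Z(V_i)\le|S|-c\,\frac{m\,r^3}{R},
\]
with $c>0$ universal.
\end{proposition}

\begin{proof}
Let $E$ be the union of the discs, with $E=\emptyset$ for the first assertion. Fix $q$, put $z=1-q$, and drop $q$ and $\sigma=\tau(q)$ from the notation. Choose a test family in each $V_i$, keep the sets $U_j$ which give positive terms, and apply Lemma \ref{l:sep} to all of them. Set
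\[
g_j=M(H_j)-\Phi(H_j,P_j)\ge0,\qquad
\Sigma=\sum_j|E\cap H_j|+\sum_jg_j+q\,\Big|S\setminus\bigcup_jP_j\Big|.
\]
Since $E$ does not meet the $U_j$, we have $\sum|U_j|\le\sum|H_j|-\sum|E\cap H_j|+\eps$. As $M$ is nonnegative and increasing in $K$, it follows that
\begin{equation}\label{eq:slack}
\sum_j\big(|U_j|-M(K_j)\big)\le q|S|+\eps-\Sigma.
\end{equation}
In particular $\sum_iF(V_i)\le q|S|$, and integration against $\W$ gives the first assertion, which is due to Zhang.

For the second assertion, suppose that $z\le r/(240R)$. Let $E'$ be the union of the concentric discs of radius $2r$. We claim that each pair $(H,P)=(H_j,P_j)$ satisfies, with $g=g_j$,
\begin{equation}\label{eq:tile}
|E\cap P|\le4|E\cap H|+18g+\tfrac1{16}|E'\cap P|.
\end{equation}

Assume first that $d=\diam P\ge10R$. Let $w$ be the width of $P$ in the direction orthogonal to a diameter. Then $|P|\ge dw/2$ and $|H|\le Rw\le|P|/5$. Since $M(H)\ge3\sigma$ and $n(P)\ge3$, we have
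\[
g\ge q|P|-|H|\ge|P|/2,
\]
and \eqref{eq:tile} follows.

Assume now that $\diam P<10R$. Then $P$ meets at most one disc $B$ of $E$, and we may suppose that $Q=P\cap B$ has positive area. Let $o$ be the centroid of $Q$. If $(o+Q)/2\subset H$, then $|Q|\le4|E\cap H|$ and we are done.

Otherwise choose $x_0\in Q$ with $x=(o+x_0)/2\notin H$. Choose a half-plane $\Pi$ which contains $x$, does not meet $H$, and has no vertex of $P$ on its boundary. The set $(x_0+Q)/2$ is contained in $Q$, has centroid $x$ and has area $|Q|/4$. By Gr\"unbaum's inequality, the cap $T=P\cap\Pi$ satisfies
\[
|T|\ge|T\cap B|\ge|Q|/9.
\]
We distinguish three cases.

\smallskip\noindent
\emph{(a) $T$ contains at least two vertices of $P$.} Removing $T$ from $P$ does not increase the number of sides and removes no point of $H$. Hence $g\ge q|T|\ge|Q|/18$.

\smallskip
In the remaining cases $T$ contains exactly one vertex $v$. If $v_1,v_2$ are the adjacent vertices, $T$ is the triangle with vertices $v$, $v+s_1(v_1-v)$ and $v+s_2(v_2-v)$. We may suppose that $0<s_2\le s_1<1$.

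\smallskip\noindent
\emph{(b) $s_1\ge2z$.} Let $T'\supset T$ be the triangle with vertices $v$, $v_1$ and $v+s_2(v_2-v)$, so that $|T'|=|T|/s_1$. Removing $T'$ from $P$ leaves a convex polygon with no more sides, and $H\cap T'\subset T'\setminus T$. Hence
\[
g\ge q|T'|-|T'\setminus T|=|T|-z|T'|\ge|T|/2\ge|Q|/18.
\]

\noindent
\emph{(c) $s_1<2z$.} The dilation of $T$ by the factor $12$ about $v$ lies in $v+24z(P-v)\subset P$. It has diameter at most $240zR\le r$ and it meets $B$, so it lies in $E'\cap P$. Hence $|Q|\le9|T|\le|E'\cap P|/16$.

\smallskip
This proves \eqref{eq:tile}. We sum it over $j$ and add the part of $E$ outside the polygons. Since $|E'|=4|E|$, we get $|E|\le18\Sigma+|E|/4$, that is, $\Sigma\ge|E|/24$. By \eqref{eq:slack},
\[
\sum_iF(V_i)\le q|S|-\frac{\pi mr^2}{24}\qquad\text{for }1-q\le\frac r{240R}.
\]
(This is obvious if there are no positive terms.) Since $\W\ge w_0$ on this interval, integration completes the proof.
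\end{proof}

\begin{corollary}\label{c:void}
Let $L\ge1$ and let $V_1,\dots,V_n$ be disjoint open subsets of $L\Omega$. Then
\[
\sum_i\Z(V_i)\le L^2|\Omega|+CL.
\]
Under the additional assumptions of Proposition \ref{p:void}, with $R\ge6$ and the discs contained in $L\Omega$, one may subtract $cmr^3/R$ from the right-hand side.
\end{corollary}

\begin{proof}
Enclose $L\Omega$ in a square $S$ of side $CL$. Fill $S\setminus L\overline\Omega$, up to an area $CL$, with disjoint regular hexagons of first eigenvalue one. Each has area $\Gamma$ and diameter less than $6$, and has $\Z\ge\Gamma$ by Lemma \ref{l:beta}. Apply Proposition \ref{p:void} to the enlarged family.
\end{proof}

\subsection{Proof of Theorem \ref{t:sum}}

We take $\alpha_0=1/\beta$. The upper bound follows from \eqref{eq:upper}. For the lower bound we may assume that $k$ is large. Consider any $k$-partition. Let $t$ be the $m$-th largest eigenvalue and let $xt$, with $x\ge1$, be the mean of the $m$ largest. At least $k/2$ cells have eigenvalue at most $t$, so $t\ge ck$ by the Faber--Krahn inequality.

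We dilate the partition by $\sqrt t$. Corollary \ref{c:void}, Lemma \ref{l:beta}, Jensen's inequality and the inequality between arithmetic and geometric means give
\[
t|\Omega|+C\sqrt t\ \ge\ \Gamma\big(k-m+mx^{-\beta}\big)\ \ge\ \Gamma k\,x^{-\beta m/k}\ \ge\ \Gamma k/x.
\]
Thus $xt\,(|\Omega|+C/\sqrt k)\ge\Gamma k$, which is the lower bound.\qed

\section{Structure of minimal partitions with many cells}\label{s:struct}

We dilate the minimal partition by $L=\sqrt{\mathfrak L_k}$, which is comparable to $\sqrt k$, and keep the notation $D_i$ for the cells. They lie in $\Omega_k=L\Omega$. By \cite{HHT} and \eqref{eq:upper},
\begin{equation}\label{eq:tight}
\lambda(D_i)=1\ \text{ for all }i,\qquad|\Omega_k|\le\Gamma k+C\sqrt k.
\end{equation}

Let $u$ be the real eigenfunction, defined up to sign, given by \cite{HHO13}. It solves $\Delta u+u=0$ away from the poles and is smooth up to $\partial\Omega_k$. At an interior singular point it vanishes to order $\nu/2\ge3/2$. Let $u_i=|u|\mathbf 1_{D_i}$, let $a_i=u_i(x_i)$ be its maximum, and let $\phi_i=u_i/\|u_i\|_{L^2}$. We have no a priori information on the ratios $a_i/a_j$. For every bounded Lipschitz function $\psi$, the eigenvalue equation gives
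\begin{equation}\label{eq:cut}
\int|\nabla(\psi\phi_i)|^2=\int\psi^2\phi_i^2+\int|\nabla\psi|^2\phi_i^2.
\end{equation}

The function $v=u_i/a_i$ satisfies $0\le v\le1$, $v(x_i)=1$ and $\Delta v\ge-1$ in $\R^2$. Its mean over $B_1(x_i)$ is therefore at least $7/8$. In particular
\begin{equation}\label{eq:amp}
\int_{B_1(x_i)}u_i^2\ge a_i^2,\qquad\text{and hence}\qquad\phi_i\le u_i/a_i.
\end{equation}
Moreover $v\ge1/2$ on a subset of $B_1(x_i)$ of area at least $3\pi/4$, and \eqref{eq:cut} gives $\int_{B_1(x_i)}|\nabla v|^2\le8\pi$. Thus there is a set $G_i\subset D_i\cap B_1(x_i)$ such that
\begin{equation}\label{eq:G}
|G_i|\ge\pi/2,\qquad\tfrac18a_i^2\le|\nabla u|^2+\tfrac12u^2\le33a_i^2\quad\text{on }G_i.
\end{equation}
Since the $G_i$ are disjoint,
\begin{equation}\label{eq:dens}
\text{a disc of radius $R\ge1$ contains at most $CR^2$ of the points $x_i$.}
\end{equation}

\subsection{Estimates on the tails of the cells}

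Let $t_i(s)=\int_{|x-x_i|>s}\phi_i^2$.

\begin{lemma}\label{l:decay}
For all but $O(\sqrt k)$ indices $i$, we have $t_i(s)\le Ce^{-s}$ for all $s\ge0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:beta}, Corollary \ref{c:void} and \eqref{eq:tight}, the numbers $\Z(D_i)-\Gamma$ are nonnegative and their sum is $O(\sqrt k)$. So all but $O(\sqrt k)$ of them are at most $\frac13\Gamma4^{-\beta}$. Fix such an index.

By \eqref{eq:lieb} and Lemma \ref{l:beta}, there are a universal $R_0$ and a point $y$ such that $\Z(D_i\cap B_{R_0}(y))\ge\Gamma-\frac13\Gamma4^{-\beta}$. By superadditivity, $\Z(D_i\setminus\overline{B_{R_0}(y)})\le\frac23\Gamma4^{-\beta}$. Hence this last set is empty or has first eigenvalue larger than $4$.

For $s\ge R_0$, apply \eqref{eq:cut} with $\psi=\min\{1,(|x-y|-s)_+\}$. It gives
\[
3\int_{|x-y|>s+1}\phi_i^2\le\int_{|x-y|>s}\phi_i^2.
\]
This is the required decay, centred at $y$. It implies $\max\phi_i\ge c$. By \eqref{eq:amp}, $\int_{B_1(x_i)}\phi_i^2\ge c^2$, and so $|x_i-y|\le C$.
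\end{proof}

We now put Proposition \ref{p:void} in the form in which it will be used. A set is $1$-separated if its points are at mutual distance at least one.

\begin{lemma}\label{l:rare}
Let $0<r<1/4$ and let $k$ be large, depending on $r$. Let $\chi_i:\R^2\to[0,1]$ be Lipschitz functions, and set
\[
e=\sum_i\int\big(|\nabla\chi_i|^2+1-\chi_i^2\big)\phi_i^2.
\]
Let $Y$ be a $1$-separated set such that, for every $y\in Y$, we have $B_r(y)\subset\Omega_k$ and $\chi_i=0$ on $D_i\cap B_r(y)$ for all $i$. Then
\[
\#Y\le Cr^{-3}|\log r|^3\,(e+r^8k).
\]
\end{lemma}

\begin{proof}
Let $R=C|\log r|$, with $C$ large. For the indices of Lemma \ref{l:decay}, multiply $\chi_i$ by a cut-off function which equals $1$ on $B_{R-1}(x_i)$ and $0$ outside $B_R(x_i)$. For the other indices, replace $\chi_i$ by $0$. Let $e_i$ be the terms of the sum $e$ for the new functions. Then $\sum e_i\le C(e+r^8k)$ for large $k$.

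The sets $V_i=D_i\cap\{\chi_i>0\}$ have diameter at most $2R$. If $e_i\le1/2$, then $\lambda(V_i)\le1+2e_i$ by \eqref{eq:cut}. Hence $\Z(V_i)\ge\Gamma(1-2\beta e_i)$ by Lemma \ref{l:beta}, and this bound is trivial if $e_i>1/2$.

The set $Y$ has a subset of at least $cR^{-2}\#Y$ points at mutual distance at least $24R$. Corollary \ref{c:void} and \eqref{eq:tight} give
\[
\Gamma k-C(e+r^8k)\le\Gamma k+C\sqrt k-cR^{-3}r^3\,\#Y,
\]
and the conclusion follows.
\end{proof}

The next lemma shows that a typical cell is arbitrarily thin beyond a fixed distance from $x_i$. The iteration is in the spirit of the nondegeneracy arguments for free boundary problems \cite{AC}.

\begin{lemma}\label{l:thin}
For every $\delta>0$ there is $s>0$ with the following property. For every $r>0$ and all large $k$, the set $D_i\setminus B_s(x_i)$ contains no disc of radius $r$, except for at most $\delta k$ indices.
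\end{lemma}

\begin{proof}
Let $r_m=2^{-m}$ and let $m_0$ be large. Choose $s_{m_0}$ such that $t_i(s_{m_0})\le r_{m_0}^{10}$ for the indices of Lemma \ref{l:decay}. Put $s_{m+1}=s_m+br_m$, where $b>3$ is a universal constant fixed below, and let
\[
I_m=\{i:\ t_i(s_m)\le r_m^{10}\}.
\]

Fix $m\ge m_0$ and write $r=r_m$. For $i\in I_m$, let $\chi_i$ be radial about $x_i$, decreasing linearly from $1$ to $0$ between the radii $s_m$ and $s_m+r$. For the other indices let $\chi_i=1$. Then $e\le2r^8k$.

Let $I_m'$ be the set of $i\in I_m$ for which $D_i\setminus B_{s_m+r}(x_i)$ contains a disc of radius $r$. These discs are disjoint, so a proportion at least $cr^2$ of their centres is $1$-separated. By Lemma \ref{l:rare}, for large $k$,
\[
\#I_m'\le Cr^3|\log r|^3k\le r^2k.
\]

We claim that $I_m\setminus I_m'\subset I_{m+1}$. Let $i\in I_m\setminus I_m'$. Let $\psi$ be radial about $x_i$, increasing linearly from $0$ to $1$ between the radii $s_m+3r$ and $s_{m+1}$, and set $f=\psi\phi_i$.

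If $|x-x_i|>s_m+2r$, then $B_r(x)$ meets $\R^2\setminus D_i$. Every component of $\R^2\setminus D_i$ is unbounded or contains another cell, so it has diameter larger than $1$. Thus $f$ vanishes on a continuum joining $B_r(x)$ to $\partial B_{2r}(x)$. The Poincar\'e inequality for such functions (as in Hayman \cite{Ha}) gives
\[
\int_{B_r(x)}f^2\le Cr^2\int_{B_{2r}(x)}|\nabla f|^2.
\]
For the other points $x$ the left-hand side is zero. We integrate in $x$ and use \eqref{eq:cut}:
\[
\int f^2\le Cr^2\int f^2+C(b-3)^{-2}t_i(s_m).
\]
If $m_0$ and $b$ are large, this yields $t_i(s_{m+1})\le\int f^2\le2^{-10}t_i(s_m)$, which proves the claim.

By induction, for each fixed $m$ and large $k$, at most $O(\sqrt k)+k\sum_{l\ge m_0}r_l^2\le\delta k$ indices lie outside $I_m\setminus I'_m$. Since $s_m+r_m\le s_{m_0}+2b$ for all $m$, we may take $s=s_{m_0}+2b$.
\end{proof}

\subsection{Local growth of the eigenfunction}

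\begin{lemma}\label{l:growth}
For all $\delta>0$ and $R\ge1$ there is $K$ such that, for large $k$, all but $\delta k$ indices have the following properties: $B_R(x_i)\subset\Omega_k$, this disc contains at most $K$ poles, and
\[
|\nabla u|^2+\tfrac12u^2\le Ka_i^2\quad\text{in }B_R(x_i).
\]
\end{lemma}

\begin{proof}
The bound on the number of poles follows from $N_k\le2k$, \eqref{eq:dens} and Chebyshev's inequality.

Let $\Theta=|\nabla u|^2+\frac12u^2$, $\eps=\min_ia_i^2$ and $g=\log(\Theta+\eps)$. Let $\mathsf A=D^2u+\frac12u\,\mathrm{Id}$, which is symmetric and trace-free. Following Dong \cite{Do}, we compute away from the poles
\[
\nabla\Theta=2\mathsf A\nabla u,\qquad|\nabla\Theta|^2=2|\mathsf A|^2|\nabla u|^2,\qquad\Delta\Theta=2|\mathsf A|^2-|\nabla u|^2.
\]
Since $|\nabla u|^2\le\Theta$, it follows that $\Delta g\ge-1$. At distance $\rho$ from a pole, $\nabla u=O(\rho^{1/2})$ and $D^2u=O(\rho^{-1/2})$. So $\nabla g$ is bounded, $\mu=\Delta g$ belongs to $L^1(\Omega_k)$, and the poles carry no mass.

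On $\partial\Omega_k$ we have $\partial_n\Theta=-2\kappa\Theta$, where $\kappa$ is the curvature. Therefore $\int_{\partial\Omega_k}|\partial_ng|\le C$. Together with $\mu\ge-1$, this gives
\[
\|\mu\|_{L^1(\Omega_k)}\le CL^2.
\]

Let $\bar g$ be the mean of $g$, and let $f$ be smooth with $|f|\le1$ and mean $\bar f$. The solution with zero mean of $\Delta\psi=f-\bar f$ in $\Omega_k$, $\partial_n\psi=0$ on $\partial\Omega_k$, satisfies $|\psi|\le CL^2$ by scaling. Green's formula gives $|\int(g-\bar g)f|\le CL^4$, so $\|g-\bar g\|_{L^1}\le CL^4$.

Write $g-\bar g=\mathcal N*\mu+w$, where $\mathcal N=\frac1{2\pi}\log|x|$ and $\mu$ is extended by zero. Then $w$ is harmonic in $\Omega_k$ and $\|w\|_{L^1(\Omega_k)}\le CL^4\log L$. By \eqref{eq:dens}, all but $o(k)$ points $x_i$ are at distance at least $L^{9/10}$ from $\partial\Omega_k$, and we consider only these. Interior estimates give
\[
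|\nabla^3w|\le CL^{-9/2}L^4\log L\le1\quad\text{in }B_R(x_i),\ \text{for large }k.
\]

Let $\eta$ be a smooth radial probability density supported in $B_1(0)$, and let $\tilde g=g*\eta$. Since $\Delta g\ge-1$, we have $g\le\tilde g+1/4$. The kernel $\mathcal N-\mathcal N*\eta$ is integrable, and $|\nabla^3(\mathcal N*\eta)|\le C(1+|x|)^{-3}$. Using \eqref{eq:dens} and the bound on $\mu$, we obtain
\[
\sum_i\Big(\sup_{B_R(x_i)}|\nabla^3\tilde g|+\int_{B_1(x_i)}|g-\tilde g|\Big)\le C(R)\,k.
\]
Hence, except for $\delta k/2$ indices, the $i$-th term is bounded in terms of $\delta$ and $R$.

For such an index, $\tilde g-\log a_i^2$ differs in $B_R(x_i)$ by a bounded amount from a polynomial $\mathsf p$ of degree at most two. By \eqref{eq:G}, $g-\log a_i^2$ is bounded on $G_i$. Therefore $\int_{G_i}|\mathsf p|$ is bounded. Since $G_i\subset B_1(x_i)$ and $|G_i|\ge\pi/2$, the polynomial $\mathsf p$ is bounded on $B_R(x_i)$. So $g-\log a_i^2$ is bounded from above there, as required.
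\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

We first prove a local statement.

\begin{proposition}\label{p:local}
Let $J_k\subset\{1,\dots,k\}$ satisfy $\#J_k=o(k)$. For every $\delta>0$ there is $R$ such that, for large $k$, all but $4\delta k$ indices $i$ have the following properties:
\begin{enumerate}[\rm(i)]
\item $\overline{D_i}\subset B_R(x_i)\subset\Omega_k$;
\item every singular point in $B_R(x_i)$ has degree three;
\item no cell $D_j$ with $j\in J_k$ meets $B_R(x_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s$ be given by Lemma \ref{l:thin}, and let $R=s+2$.

\smallskip\noindent
\emph{Step 1: two rare events.} We call a point $y$ \emph{$r$-soft} if $B_{2r}(y)\subset\Omega_k$ and
\[
\sum_j\int_{B_{2r}(y)}\phi_j^2\le r^{23/4}.
\]
Let $Y$ be a maximal $1$-separated set of $r$-soft points, so that $\#Y\le Ck$. Apply Lemma \ref{l:rare} with $\chi_j=\min\{1,(\dist(\cdot,Y)-r)_+/r\}$ for all $j$. Then $e\le Cr^{15/4}k$, and so $\#Y\le Cr^{3/4}|\log r|^3k$. By \eqref{eq:dens}, if $r$ is small and $k$ is large, at most $CR^2r^{1/2}k$ discs $B_{R+1}(x_i)$ contain an $r$-soft point. This bound is summable over $r=2^{-m}$.

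Next apply Lemma \ref{l:rare} with $\chi_j=0$ for $j\in J_k$ and $\chi_j=1$ otherwise, so that $e=o(k)$. If $r$ is small and $k$ is large, we find that at most $CR^2r^4k$ discs $B_{R+2}(x_i)$ contain a disc of radius $r$ lying in a cell $D_j$ with $j\in J_k$.

\smallskip\noindent
\emph{Step 2: choice of a cell.} Suppose that, along a subsequence, more than $4\delta k$ indices violate the conclusion. By Step 1, Lemmas \ref{l:thin} and \ref{l:growth} and a diagonal argument, there are $m_1$, $m_k\to\infty$, $\eps_k\to0$ and violating indices $i=i(k)$ such that:
\begin{enumerate}[(a)]
\item the conclusions of Lemma \ref{l:growth} hold in $B_{R+2}(x_i)$, with $K$ independent of $k$;
\item $D_i\setminus B_s(x_i)$ contains no disc of radius $\eps_k$;
\item $B_{R+1}(x_i)$ contains no $2^{-m}$-soft point with $m_1\le m\le m_k$;
\item no disc of radius $\eps_k$ in $B_{R+2}(x_i)$ lies in a cell $D_j$ with $j\in J_k$.
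\end{enumerate}
We translate so that $x_i=0$, write $B_\rho=B_\rho(0)$, and set $v_k=u/a_i$.

By (a), after passing to a subsequence, the poles in $B_{R+2}$ accumulate only at a finite set $X_\infty$, and $|v_k|$ converges uniformly. Away from $X_\infty$, the functions $v_k$ converge smoothly, up to sign, to a bounded solution $v$ of $\Delta v+v=0$, itself defined up to sign. Since $|v(0)|=1$, unique continuation shows that $v$ does not vanish on any open set.

\smallskip\noindent
\emph{Step 3: local structure.} Fix $y\in\overline{B_R}$. In a punctured disc about $y$, the function $v$ is periodic or antiperiodic in the polar angle. Being bounded, it has an expansion in the Bessel functions $J_{n/2}$, $n\ge0$. Let $\nu/2$ be the order of the leading term. Choose $\rho\le1/4$ so small that $\partial B_\rho(y)$ avoids $X_\infty$ and $v$ has exactly $\nu$ zeros on it, all simple. The same is then true of $v_k$ for large $k$.

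No cell is contained in $B_\rho(y)$, because $\lambda(B_\rho(y))>1$. This has two consequences.

First, a cell which meets $B_\rho(y)$ contains one of the arcs into which the zeros of $v_k$ divide $\partial B_\rho(y)$. So there is $c_y>0$, independent of $k$, such that
\begin{equation}\label{eq:fat}
\begin{gathered}
\text{every cell meeting $B_\rho(y)$ contains a disc of radius $c_y$}\\
\text{which lies in $B_{2\rho}(y)$ and on which $|v_k|\ge c_y$.}
\end{gathered}
\end{equation}

Second, the nodal set of $v_k$ in $\overline{B_\rho(y)}$ has no cycles. It is a forest whose leaves are the $\nu$ zeros on the circle. If $\nu\le3$, all its singular points therefore have degree three.

We claim that indeed $\nu\le3$. By \eqref{eq:fat}, every cell $D_j$ meeting $B_\rho(y)$ has $a_j\ge c_ya_i$. If $\nu\ge4$, then $|v(x)|\le C|x-y|^2$, and \eqref{eq:amp} gives, for $2r<\rho$,
\[
\limsup_{k\to\infty}\ \sum_j\int_{B_{2r}(y)}\phi_j^2\le c_y^{-2}\int_{B_{2r}(y)}v^2\le C'r^6,
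\]
with $C'$ independent of $r$. Thus $y$ is $2^{-m}$-soft for some fixed $m\ge m_1$ and all large $k$. This contradicts (c).

\smallskip\noindent
\emph{Step 4: conclusion.} Cover $\overline{B_R}$ by finitely many of the discs $B_\rho(y)$, and let $k$ be large. Property (ii) holds by Step 3. Property (iii) follows from \eqref{eq:fat} and (d). By \eqref{eq:fat} and (b), the cell $D_i$ does not meet $\partial B_{s+1}$. Since it is connected and contains the origin, it lies in $B_{s+1}$, which gives (i). Hence $i(k)$ does not violate the conclusion, a contradiction.
\end{proof}

We now complete the proof of Theorem \ref{t:main}. Proposition \ref{p:local} with $J_k=\emptyset$ gives statements (i) and (ii), because $\delta$ is arbitrary.

Call a cell \emph{good} if it has the two properties in statement (i), and let $J_k$ be the set of indices of the other cells, so that $\#J_k=o(k)$. Let $\mathcal K$ be the union of the closures of the good cells. It is a compact subset of $\Omega_k$. Therefore each of its components contains a good cell whose closure meets the closure of some $D_j$ with $j\in J_k$. By Proposition \ref{p:local}, applied to this $J_k$, there are $o(k)$ such cells. So $\mathcal K$ has $o(k)$ components, and its Euler characteristic satisfies $\chi(\mathcal K)\le o(k)$.

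Let $T$ be the number of singular points in $\mathcal K$. All of them are interior triple points, so $\mathcal K$ contains at most $3T/2$ edges ending at singular points. Closed curves without singular points have Euler characteristic zero, and a cell with $h$ holes has Euler characteristic $1-h$. Hence
\[
\chi(\mathcal K)\ge T-\tfrac32T+(k-\#J_k-h_k),
\]
and so
\[
T\ge2(k-h_k)-o(k).
\]
Each of these $T$ points is a pole and contributes $1$ to the sum in \eqref{eq:euler}. All the remaining singular points together thus contribute $o(k)$, and $N_k=2k-2h_k+o(k)$. This proves statement (iii).\qed

\begin{thebibliography}{99}

\bibitem{AF1} L. Abatangelo, V. Felli, Sharp asymptotic estimates for eigenvalues of Aharonov--Bohm operators with varying poles, \emph{Calc. Var. Partial Differential Equations} 54 (2015), 3857--3903.

\bibitem{AF2} L. Abatangelo, V. Felli, Rate of convergence for eigenfunctions of Aharonov--Bohm operators with a moving pole, arXiv preprint (2016).

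\bibitem{AC} H. W. Alt, L. A. Caffarelli, Existence and regularity for a minimum problem with free boundary, \emph{J. Reine Angew. Math.} 325 (1981), 105--144.

\bibitem{BNH} V. Bonnaillie-No\"el, B. Helffer, Nodal and spectral minimal partitions: the state of the art in 2016, in \emph{Shape Optimization and Spectral Theory}, De Gruyter, 2017.

\bibitem{Bo} J. Bourgain, On Pleijel's nodal domain theorem, \emph{Int. Math. Res. Not.} (2015), 1601--1612.

\bibitem{BFVV} D. Bucur, I. Fragal\`a, B. Velichkov, G. Verzini, On the honeycomb conjecture for a class of minimal convex partitions, \emph{Trans. Amer. Math. Soc.} 370 (2018), 7149--7179.

\bibitem{CL} L. A. Caffarelli, F. H. Lin, An optimal partition problem for eigenvalues, \emph{J. Sci. Comput.} 31 (2007), 5--18.

\bibitem{Cen} Y. Cen, Boundary remainders and optimal convergence rates for planar spectral partitions, arXiv:2611.26638.

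\bibitem{Do} R.-T. Dong, Nodal sets of eigenfunctions on Riemann surfaces, \emph{J. Differential Geom.} 36 (1992), 493--506.

\bibitem{Gr} B. Gr\"unbaum, Partitions of mass-distributions and of convex bodies by hyperplanes, \emph{Pacific J. Math.} 10 (1960), 1257--1261.

\bibitem{Ha} W. K. Hayman, Some bounds for principal frequency, \emph{Applicable Anal.} 7 (1978), 247--254.

\bibitem{He} B. Helffer, Lower bound for the number of critical points of minimal spectral $k$-partitions for $k$ large, \emph{Ann. Math. Qu\'ebec} 41 (2017), 111--118.

\bibitem{HHO13} B. Helffer, T. Hoffmann-Ostenhof, On a magnetic characterization of spectral minimal partitions, \emph{J. Eur. Math. Soc.} 15 (2013), 2081--2092.

\bibitem{HHO15} B. Helffer, T. Hoffmann-Ostenhof, A review on large $k$ minimal spectral $k$-partitions and Pleijel's theorem, \emph{Contemp. Math.} 640 (2015), 39--57.

\bibitem{HHT} B. Helffer, T. Hoffmann-Ostenhof, S. Terracini, Nodal domains and spectral minimal partitions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 101--138.

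\bibitem{Hep} A. Heppes, Filling of a domain by discs, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 8 (1963), 363--371.

\bibitem{Li} Y. Li, A proof of the polygonal Faber--Krahn inequality, arXiv:2611.27968.

\bibitem{Lieb} E. H. Lieb, On the lowest eigenvalue of the Laplacian for the intersection of two domains, \emph{Invent. Math.} 74 (1983), 441--448.

\bibitem{St} S. Steinerberger, A geometric uncertainty principle with an application to Pleijel's estimate, \emph{Ann. Henri Poincar\'e} 15 (2014), 2299--2319.

\bibitem{Zh} Y. Zhang, The honeycomb conjecture for minimax spectral partitions, arXiv:2612.25114.

\end{thebibliography}

\end{document}
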